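\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[Polynomial sublevel sets and the uncertainty principle]
{Polynomial sublevel sets, unipotent flows and the uncertainty principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of polynomial sublevel sets in $\R^d$ that can carry a
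nonzero $L^2$ function and its Fourier transform. For real polynomials $P$ and
$R$ of any degrees, sets $\{|P|\le a\}$ and $\{|R|\le b\}$ of positive measure
admit such a function only in the trivial case where $P(x)$ and $R(D)$ commute.
We then give a condition on multiplicities under which the pair is strongly
annihilating for all $a$ and $b$. Finally, we prove an uncertainty principle for
unitary representations of Lie groups generated by unipotent one--parameter
subgroups. Together these results give strong annihilation at all levels for
generic polynomials of any degrees at least two.
\end{abstract}
\maketitle

\section{Introduction}

Two sets $E,F\subset\R^d$ form an annihilating pair if no nonzero $L^2$ function
is supported in $E$ and has Fourier transform supported in $F$. Deciding which
pairs have this property, or its quantitative version called strong
annihilation, is a basic problem in the study of the uncertainty principle
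\cite{HJ}. Sets of finite measure are covered by the theorems of Benedicks
\cite{Ben}, Amrein and Berthier \cite{AB} and Nazarov \cite{Naz}. Much less is
known when both sets have infinite measure.

Our subject is the sublevel sets $\{|P|\le a\}$ and $\{|R|\le b\}$ of real
polynomials. For nondegenerate quadratic forms, the theorem of Shubin, Vakilian
and Wolff on thin sets \cite{SVW} shows that the pair is strongly annihilating
when $ab$ is small; see also \cite{Kov}. What happens at larger levels is taken
up by Bonami and Demange \cite{BD} and by Demange \cite{Dem}, who treat
particular pairs of forms. For general thin sets some smallness is necessary
\cite{WW}. There are also uniqueness theorems which require the zero sets of $f$
and $\hat f$ to become dense quickly enough at infinity \cite{KNS,Adv}. None of
these hypotheses holds for a general polynomial, whose sublevel sets may contain
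arbitrarily large balls.

We solve the annihilation problem for all polynomials, in all dimensions and at
all levels. If $P$ and $R$ depend on mutually orthogonal sets of variables, then
tensor products give functions with the prescribed supports. We show that in
every other case the pair is annihilating. The same answer holds for sets cut
out by several polynomials.

Strong annihilation is more delicate, and it can fail for annihilating pairs. We
prove it at all levels when the leading forms of $P$ and $R$ have no real zeros
of high multiplicity, and in particular for generic polynomials of degree at
least two. We do not obtain a complete list of the strongly annihilating pairs.
We do obtain a complete answer to the analogous question for unipotent flows in
a unitary representation of a Lie group, and this supplies one borderline case
of the result on generic polynomials.

The two main proofs begin in the same way. The vectors satisfying all the
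support conditions turn out to be preserved by certain flows, and we show that
these flows cannot preserve anything so well localized.

Section~\ref{s:sublevel} collects what we need about sublevel sets. The
classification, Theorem~\ref{t:main}, is stated in Section~\ref{s:class}, where
its proof is also begun. The remaining ingredient is a dispersion estimate for
arbitrary polynomial phases, which is proved in Section~\ref{s:disp}. Strong
annihilation is treated in Section~\ref{s:strong}. After a short review in
Section~\ref{s:review}, we prove the uncertainty principle for unipotent flows,
Theorem~\ref{t:Lie}, in Section~\ref{s:Lie}. The last section applies it to
homogeneous spaces and to generic polynomials.

\section{Sublevel sets of a polynomial}\label{s:sublevel}

\subsection{Preliminaries}
We write $\F f=\hat f$ for the unitary Fourier transform on $L^2(\R^d)$ with
kernel $(2\pi)^{-d/2}e^{-ix\cdot\xi}$, and $D=-i\partial$. Norms of functions
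are $L^2$ norms. All polynomials have real coefficients. The density of a set
$E$ in the ball $B(x,\rho)$ is denoted by
\[
\theta(E;x,\rho)=|E\cap B(x,\rho)|\,/\,|B(x,\rho)|.
\]
For a polynomial $S$ put $N(S)=\sum_\gamma|\partial^\gamma S(0)|$. The Remez
inequality of Brudnyi and Ganzburg \cite{BG} implies that if $S\neq0$ has degree
at most $r$, where $r\ge1$, then
\begin{equation}\label{e:Remez}
\theta(\{|S|\le b\};0,1)\le C_{d,r}\,\bigl(b/N(S)\bigr)^{1/r}\qquad(b>0).
\end{equation}

\begin{defn}[Annihilating pairs]
For measurable $E,F\subset\R^d$, let $\K(E,F)$ be the space of all
$f\in L^2(\R^d)$ such that $f=0$ almost everywhere outside $E$ and $\hat f=0$
almost everywhere outside $F$. The pair $(E,F)$ is \emph{annihilating} if
$\K(E,F)=0$. It is \emph{strongly annihilating} if there is a constant $C$ with
\begin{equation}\label{e:strong}
\|f\|\le C\bigl(\|\one_{E^c}f\|+\|\one_{F^c}\hat f\|\bigr)
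\qquad\text{for all }f\in L^2(\R^d).
\end{equation}
\end{defn}

\subsection{The space $V_P$ and thinness at infinity}

\begin{defn}
For a polynomial $P$, let $V_P\subset\R^d$ be the span of the vectors
$\nabla P(x)$, $x\in\R^d$, and let $\pi_P$ be the orthogonal projection onto
$V_P$. For a polynomial map $\bP=(P_1,\dots,P_k)$ put $V_\bP=\sum_iV_{P_i}$.
\end{defn}

The space $V_P^\perp$ consists of the directions in which $P$ is constant, so
$P=P\circ\pi_P$. The next lemma is a known property of complete polynomials,
see \cite[Section 10.2]{Hor}. We include a proof.

\begin{lem}\label{l:complete}
For every polynomial $R$ we have $N(R(\xi+\cdot))\to\infty$ as
$|\pi_R\xi|\to\infty$.
\end{lem}

\begin{proof}
Let $(\xi_n)$ be a sequence along which $N(R(\xi_n+\cdot))$ is bounded. We must
show that $\pi_R\xi_n$ is bounded. Let $\mathcal B$ be the set of polynomials
that are bounded on $\{\xi_n\}$ together with all their derivatives. This is an
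algebra which is closed under differentiation and contains $R$. Let $U$ be the
space of those $v$ for which the linear form $v\cdot\xi$ lies in $\mathcal B$,
and use coordinates $(y,z)\in U\oplus U^\perp$. Then $\R[y]\subset\mathcal B$.

We claim that equality holds. Otherwise choose $S\in\mathcal B\setminus\R[y]$ of
least degree. All first derivatives of $S$ lie in $\R[y]$, so they are killed by
every $\partial_{z_j}$. Hence each $\partial_{z_j}S$ is constant, and
$S=S_0(y)+\ell(z)$ with $\ell$ a nonzero linear form. But then
$\ell\in\mathcal B$, contrary to the definition of $U$. Thus $R\in\R[y]$. This
means that $V_R\subset U$, and so $\pi_R\xi_n$ is bounded.
\end{proof}

\begin{lem}\label{l:thin}
Let $R$ be nonconstant, and fix $b>0$ and $0<\rho\le1$. Then
$\theta(\{|R|\le b\};\xi,\rho)\to0$ as $|\pi_R\xi|\to\infty$.
\end{lem}

\begin{proof}
Apply \eqref{e:Remez} to $S(y)=R(\xi+\rho y)$. Since
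$N(S)\ge\rho^{\deg R}N(R(\xi+\cdot))$, the assertion follows from
Lemma~\ref{l:complete}.
\end{proof}

\section{The space $\K(E,F)$ for polynomial sublevel sets}\label{s:class}

We can now state the classification.

\begin{thm}\label{t:main}
Let $\bP:\R^d\to\R^k$ and $\bR:\R^d\to\R^l$ be polynomial maps, and let
$K\subset\R^k$ and $L\subset\R^l$ be bounded Borel sets. Suppose that
$E=\bP^{-1}(K)$ and $F=\bR^{-1}(L)$ have positive measure. Then $(E,F)$ is
annihilating if and only if $V_\bP$ is not orthogonal to $V_\bR$.
\end{thm}

In particular, the sets $\{|P|\le a\}$ and $\{|R|\le b\}$ are annihilating for
all $a$ and $b$ unless $\nabla P(x)\cdot\nabla R(\xi)$ vanishes identically. We
will see in Corollary~\ref{c:commute} that this exception is precisely the case
in which $P(x)$ and $R(D)$ commute.

The support condition on $f$ can be relaxed to decay. What we actually prove is
the following.

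\begin{thm}\label{t:decay}
Let $P,R$ be polynomials such that $V_P$ is not orthogonal to $V_R$. Suppose
that $P^nf\in L^2(\R^d)$ for all $n\ge0$ and that
\begin{equation}\label{e:Carleman}
\sum_{n\ge1}\|P^nf\|^{-1/n}=\infty .
\end{equation}
If $\hat f$ vanishes almost everywhere on $\{|R|>b\}$ for some $b>0$, then
$f=0$.
\end{thm}

Condition \eqref{e:Carleman} holds if $f$ is supported in $\{|P|\le a\}$, and
more generally if $e^{\ep|P|}f\in L^2$ for some $\ep>0$. Its role is to make
multiplication by $e^{itP}$ act locally on $\hat f$.

\begin{lem}\label{l:local}
Let $P\ne0$, and let $f\ne0$ satisfy $P^nf\in L^2$ for all $n\ge0$ and
\eqref{e:Carleman}. If $\hat f$ vanishes almost everywhere on an open set
$\Omega$, then so does $\F(e^{itP}f)$ for every $t\in\R$.
\end{lem}

\begin{proof}
Let $w$ be a Schwartz function with $\hat w\in C_c^\infty(\Omega)$, and put
$\varphi(t)=\langle e^{itP}f,w\rangle$. The Fourier transform of $P^nw$ is
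$P(i\partial)^n\hat w$, which is again supported in $\Omega$. Therefore
\[
\varphi^{(n)}(0)=i^n\langle f,P^nw\rangle=0\qquad\text{for all }n\ge0 .
\]
Moreover $|\varphi^{(n)}|\le M_n\|w\|$ on $\R$, where $M_n=\|P^nf\|$, and
$M_n^2\le M_{n-1}M_{n+1}$ by the Cauchy--Schwarz inequality. By
\eqref{e:Carleman} and the Denjoy--Carleman theorem \cite[Theorem 19.11]{Rud},
$\varphi$ vanishes identically. As $w$ was arbitrary, the lemma follows.
\end{proof}

\begin{rem}
To deduce Theorem~\ref{t:decay} we have to show that the mass of
$\F(e^{itP}f)$ leaves $\{|R|\le b\}$ as $t\to\infty$. This mass travels in the
directions $\nabla P(x)$, and $R$ may vanish on all of these rays. An example
is $P=x_1x_4^2+x_2x_4x_5+x_3x_5^2$ with $R=\xi_1\xi_3-\xi_2^2$. The argument of
the next section does not depend on the directions. It uses the thinness of the
sublevel set instead.
\end{rem}

\section{Dispersion for polynomial phases}\label{s:disp}

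\begin{prop}\label{p:disp}
Suppose that $V_P$ is not orthogonal to $V_R$. Then for every $f\in L^2(\R^d)$
and every $b>0$,
\[
\lim_{t\to\infty}\bigl\|\one_{\{|R|\le b\}}\F(e^{itP}f)\bigr\|=0 .
\]
\end{prop}

We first treat the case where $R$ is linear.

\begin{lem}\label{l:escape}
Let $v\in\R^d$ be such that $v\cdot\nabla P$ is not identically zero. Then for
every $f\in L^2(\R^d)$ and $M>0$,
\[
\lim_{t\to\infty}\bigl\|\one_{\{|v\cdot\xi|\le M\}}\F(e^{itP}f)\bigr\|=0 .
\]
\end{lem}

\begin{proof}
The zero set of $v\cdot\nabla P$ is closed and has measure zero. By density we
may therefore assume that $f$ is smooth, with compact support disjoint from this
set. Put $h=f/(v\cdot\nabla P)$. Then
\[
t\,e^{itP}f=(v\cdot D)(e^{itP}h)-e^{itP}(v\cdot D)h .
\]
Hence the norm in question is at most $(M\|h\|+\|(v\cdot D)h\|)/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:disp}]
Assume $\|f\|=1$, and write $g_t=\F(e^{itP}f)$ and $F=\{|R|\le b\}$. The modulus
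of continuity of $g_t$ in $L^2$ is independent of $t$, because
\[
\|g_t(\cdot-\eta)-g_t\|=\|(e^{i\eta\cdot x}-1)f\| .
\]
Given $\ep>0$, choose $0<\rho\le1$ so that this is at most $\ep$ for
$|\eta|\le\rho$. For such $\eta$ we have
\[
\|\one_Fg_t\|^2\le2\ep^2+2\int\one_F(\xi+\eta)\,|g_t(\xi)|^2\,d\xi .
\]
Averaging over $\eta\in B(0,\rho)$ gives
\begin{equation}\label{e:average}
\|\one_Fg_t\|^2\le2\ep^2+2\int\theta(F;\xi,\rho)\,|g_t(\xi)|^2\,d\xi .
\end{equation}

By hypothesis there is a unit vector $v\in V_R$ with
$v\cdot\nabla P\not\equiv0$. Since $|v\cdot\xi|\le|\pi_R\xi|$,
Lemma~\ref{l:thin} provides an $M$ such that $\theta(F;\xi,\rho)\le\ep^2$
whenever $|v\cdot\xi|>M$. So \eqref{e:average} yields
\[
\|\one_Fg_t\|^2\le4\ep^2+2\|\one_{\{|v\cdot\xi|\le M\}}g_t\|^2 .
\]
The last term tends to zero by Lemma~\ref{l:escape}, and $\ep$ was arbitrary.
\end{proof}

\subsection{End of the proofs of Theorems \ref{t:main} and \ref{t:decay}}
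Suppose that $f\ne0$ satisfies the hypotheses of Theorem~\ref{t:decay}. By
Lemma~\ref{l:local} with $\Omega=\{|R|>b\}$,
\[
\bigl\|\one_{\{|R|\le b\}}\F(e^{itP}f)\bigr\|=\|f\|\qquad\text{for all }t .
\]
This contradicts Proposition~\ref{p:disp}, and Theorem~\ref{t:decay} is proved.

Now consider Theorem~\ref{t:main}. If $V_\bP$ is not orthogonal to $V_\bR$, then
there are components $P$ of $\bP$ and $R$ of $\bR$ such that $V_P$ is not
orthogonal to $V_R$. They are bounded on $E$ and $F$ respectively, so
Theorem~\ref{t:decay} gives $\K(E,F)=0$.

If the two spaces are orthogonal, put $V=V_\bP$ and split
$\R^d=V\oplus V^\perp$. Then $E=E'\times V^\perp$ and $F=V\times F''$, where
$E'$ and $F''$ have positive measure. Choose nonzero $L^2$ functions $g$ on $V$
and $h$ on $V^\perp$ such that $g$ is supported in $E'$ and $\hat h$ in $F''$.
Then $g\otimes h$ is a nonzero element of $\K(E,F)$. \qed

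\begin{cor}\label{c:commute}
For polynomials $P$ and $R$ the following are equivalent.
\begin{enumerate}
\item The differential operators $P(x)$ and $R(D)$ do not commute.
\item $V_P$ is not orthogonal to $V_R$.
\item The pair $(\{|P|\le a\},\{|R|\le b\})$ is annihilating for all $a,b>0$.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence of (2) and (3) follows from Theorem~\ref{t:main}. If (2) fails,
then $R(D)$ differentiates only in directions in which $P$ is constant, so (1)
fails. Conversely, suppose that the operators commute, and let
$0\ne f\in C_c^\infty$. Then $e^{-itP}R(D)e^{itP}f$ has derivative zero in $t$,
so $\|R\,\F(e^{itP}f)\|$ is constant. For large $b$, Chebyshev's inequality
keeps half of the mass of $\F(e^{itP}f)$ in $\{|R|\le b\}$ for all $t$. By
Proposition~\ref{p:disp}, (2) fails.
\end{proof}

\begin{rem}
The space $L^2$ cannot be replaced by any $L^q$ with $q>2$ independent of $d$.
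Write $x=(x_1,x')$ with $d\ge3$, and take $P=x_1$ and $R=\xi_1(|\xi'|^2-1)$. Let
$\sigma$ be surface measure on the unit sphere of $\R^{d-1}$, and let
$0\ne g\in C_c^\infty(\R)$. Then $f=g(x_1)\hat\sigma(x')$ lies in $L^q$ for
$q>2(d-1)/(d-2)$. The polynomial $P$ is bounded on the support of $f$, and $R$
vanishes on the support of $\hat f$.
\end{rem}

\section{Strong annihilation}\label{s:strong}

\begin{defn}[The number $\mu(P)$]
Let $P$ have degree $p\ge1$ and leading form $P_p$. Let $m$ be the largest order
of vanishing of $P_p$ at a point of $\R^d\setminus\{0\}$, with $m=0$ if $P_p$
has no zero there. We put $\mu(P)=m/p$.
\end{defn}

\begin{thm}\label{t:strong}
If $\mu(P)+\mu(R)<1$, then the sets $E=\{|P|\le a\}$ and $F=\{|R|\le b\}$ form a
strongly annihilating pair for all $a,b>0$.
\end{thm}

We will show that $T=\one_E\F^{-1}\one_F$ is compact, using a dyadic
decomposition of the kind found in \cite{SVW,Kov}. For $j\ge0$ let
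$E_j=\{x\in E\mid 2^j\le1+|x|<2^{j+1}\}$. Define $F_k$ in the same way, and put
$T_{jk}=\one_{E_j}\F^{-1}\one_{F_k}$. Constants may depend on $P,R,a,b$.

\begin{lem}\label{l:block}
With $\mu=\mu(P)$ we have $\|T_{jk}\|^2\le C\,2^{\mu k-(1-\mu)j}$.
\end{lem}

\begin{proof}
The derivatives of $P_p$ of order at most $m$ have no common zero on the unit
sphere. Hence for every sufficiently large $x$ there is a $\gamma$ with
$|\gamma|\le m$ and
$|\partial^\gamma P(x)|\ge c|x|^{p-|\gamma|}\ge c|x|^{p-m}$. For $0<\rho\le1$
this gives $N(P(x+\rho\,\cdot))\ge c\rho^m|x|^{p-m}$. By \eqref{e:Remez},
\[
\theta(E;x,\rho)\le C\rho^{-\mu}(1+|x|)^{\mu-1},
\]
and after enlarging $C$ this holds for all $x$. Therefore $E_j$ has density at
most $\theta_0=C2^{\mu k-(1-\mu)j}$ in every ball of radius $2^{-k}$.

Fix a Schwartz function $\phi$ with $\hat\phi=(2\pi)^{-d/2}$ on $B(0,2)$, and
let $\phi_k(x)=2^{kd}\phi(2^kx)$. Covering $\R^d$ by balls of radius $2^{-k}$
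with bounded overlap, we find that $\one_{E_j}*|\phi_k(-\,\cdot)|\le C\theta_0$
everywhere. If $\hat g$ is supported in $F_k$, then $g=g*\phi_k$, and so
$|g|^2\le\|\phi\|_{L^1}\,|g|^2*|\phi_k|$. Integrating over $E_j$ we obtain
$\|\one_{E_j}g\|^2\le C\theta_0\|g\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strong}]
Let $\nu=\mu(R)$. The same lemma applied to the adjoint gives
$\|T_{jk}\|^2\le C2^{\nu j-(1-\nu)k}$. Multiplying the two bounds,
\[
\|T_{jk}\|^4\le C\,2^{-(1-\mu-\nu)(j+k)} .
\]
So $T=\sum T_{jk}$ converges in norm. Each $T_{jk}$ is Hilbert--Schmidt, and
hence $T$ is compact.

Next, $V_P=\R^d$. Indeed, if $P$ were constant in a direction $v\ne0$, then so
would $P_p$ be. It would vanish to order $p$ at $v$, and $\mu$ would equal $1$.
Likewise $V_R=\R^d$, so $\K(E,F)=0$ by Corollary~\ref{c:commute}.

A compact operator attains its norm. If $\|Tg\|=\|g\|$, then
$\F^{-1}g\in\K(E,F)$. It follows that $\|T\|<1$. Finally,
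\[
f=T\hat f+\one_E\F^{-1}(\one_{F^c}\hat f)+\one_{E^c}f ,
\]
which gives \eqref{e:strong} with $C=(1-\|T\|)^{-1}$.
\end{proof}

\begin{rem}\label{r:sharp}
The bound $1$ in Theorem~\ref{t:strong} cannot be increased. In the plane take
$P=x_1^mx_2^{p-m}$ and $R=\xi_1^{r-n}\xi_2^n$, with $p/2\le m<p$ and
$r/2\le n<r$. Then $\mu(P)=m/p$ and $\mu(R)=n/r$. If the sum exceeds $1$, there
is a $\kappa$ with $(r-n)/n<\kappa<m/(p-m)$. For any $f\ne0$, the normalized
dilates of the form $f(\lambda x_1,\lambda^{-\kappa}x_2)$ make the right--hand
side of \eqref{e:strong} tend to zero as $\lambda\to\infty$. These pairs are
therefore annihilating at every level and strongly annihilating at none.
\end{rem}

\section{Unitary representations (a short review)}\label{s:review}

Let $G$ be a connected Lie group with Lie algebra $\g$, and let $\pi$ be a
strongly continuous unitary representation of $G$. For $Z\in\g$, let $H_Z$ be
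the self--adjoint operator with $\pi(\exp tZ)=e^{itH_Z}$. The smooth vectors
form a dense subspace, invariant under $G$ and under every $H_Z$, on which
$Z\mapsto iH_Z$ is a representation of $\g$. We say that a vector $v$ has
\emph{$Z$--spectrum in} a closed set $I\subset\R$ if $\one_I(H_Z)v=v$.

A representation $\sigma$ is \emph{weakly contained} in $\pi$ if each of its
diagonal matrix coefficients is a limit, uniformly on compact sets, of sums of
diagonal matrix coefficients of $\pi$. This relation is transitive. We need two
further facts from \cite[Section F.1]{BHV}. If $\sigma$ has a cyclic vector, it
suffices to approximate the coefficient of that vector. And a unitary character
$\chi$ is weakly contained in $\pi$ if and only if there are unit vectors $v_n$
with
\begin{equation}\label{e:almost}
\|\pi(g)v_n-\chi(g)v_n\|\to0\qquad\text{uniformly on compact subsets of }G.
\end{equation}

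We also use a standard form of Chow's theorem, with the proof of Krener
\cite{Kre}.

\begin{lem}\label{l:Chow}
Suppose that $Z_1,\dots,Z_m$ generate $\g$, and let $s=2\dim G$. For every
$\delta>0$, the products $\exp(t_1Z_{j_1})\cdots\exp(t_sZ_{j_s})$ with
$\sum|t_i|<\delta$ fill a neighbourhood $U_\delta$ of the identity.
\end{lem}

\begin{proof}
We show by induction on $k\le\dim G$ that some product of $k$ factors embeds a
nonempty open subset of $\{\sum|t_i|<\delta/2\}$ as a submanifold $M_k$. Start
with $M_0=\{1\}$. If $k<\dim G$, then some left--invariant field $Z_j$ is not
tangent to $M_k$ at some point, since otherwise all their brackets would be
tangent too. Near this point, right multiplication by $\exp(tZ_j)$ with small
$t$ produces $M_{k+1}$. For $k=\dim G$ the set $M_k$ is open, and $M_kM_k^{-1}$
is a neighbourhood of the identity.
\end{proof}

\section{Band--limited vectors for unipotent flows}\label{s:Lie}

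In this section $Z_1,\dots,Z_m$ generate $\g$, and every $\ad Z_j$ is
nilpotent. We abbreviate $H_{Z_j}$ to $H_j$.

\begin{thm}\label{t:Lie}
For a unitary representation $\pi$ of $G$ the following are equivalent.
\begin{enumerate}
\item For every $a>0$ there is a constant $C$ such that all vectors $v$ satisfy
\begin{equation}\label{e:Lie}
\|v\|\le C\sum_{j=1}^m\bigl\|\one_{\R\setminus[-a,a]}(H_j)\,v\bigr\| .
\end{equation}
\item No unitary character of $G$ is weakly contained in $\pi$.
\end{enumerate}
\end{thm}

The first lemma takes the place of Lemma~\ref{l:local}.

\begin{lem}\label{l:Lielocal}
Let $Z,W\in\g$ with $\ad Z$ nilpotent. In any unitary representation, if $v$ is
in the domain of $H_W$ and has $Z$--spectrum in a closed set $I$, then $H_Wv$
has $Z$--spectrum in $I$.
\end{lem}

\begin{proof}
Write $\Ad(\exp(-tZ))W=\sum_lt^lW_l$, a finite sum. For a smooth vector $w$,
\[
\langle H_Wv,e^{itH_Z}w\rangle=\langle v,H_We^{itH_Z}w\rangle
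=\sum_lt^l\,\langle v,e^{itH_Z}H_{W_l}w\rangle .
\]
The left--hand side is the Fourier transform of the complex measure
$J\mapsto\langle\one_J(H_Z)H_Wv,w\rangle$. The right--hand side is the Fourier
transform of a finite sum of derivatives of measures supported in $I$. Hence the
first measure is supported in $I$. Since smooth vectors are dense,
$\one_{\R\setminus I}(H_Z)H_Wv=0$.
\end{proof}

The second part of the next proof is a simple case of the structure theory of
norm--continuous representations \cite{Sin}.

\begin{lem}\label{l:exact}
Let $\sigma$ be a unitary representation of $G$. Suppose that some nonzero vector
has $Z_j$--spectrum in $[-a,a]$ for every $j$. Then $\sigma$ weakly contains a
unitary character.
\end{lem}

\begin{proof}
Let $\K\neq0$ be the closed subspace of all such vectors. It lies in the domain
of each $H_k$, and $H_k\K\subset\K$ by Lemma~\ref{l:Lielocal}. So $H_k$
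restricts to a self--adjoint operator of norm at most $a$ on $\K$, and the
exponential series shows that $e^{itH_k}$ preserves $\K$. By Lemma~\ref{l:Chow},
$\K$ is $G$--invariant, and on $\K$ we have $\|\sigma(g)-1\|\le a\delta$ for
$g\in U_\delta$. From now on we restrict everything to $\K$.

For large $n$ the relation $(\ad H_j)^nH_k=0$ holds on smooth vectors, and hence
on all of $\K$. Thus $e^{itH_j}H_ke^{-itH_j}$ is a polynomial in $t$. As it is
bounded, it is constant. So the $H_j$ commute.

Choose a point $\lambda\in\R^m$ in the support of their joint spectral measure,
and unit vectors $w_n$ in the spectral subspaces of the balls $B(\lambda,1/n)$.
Each $\sigma(g)$ has the form $\exp(i\sum t_jH_j)$. Therefore
$\sigma(g)w_n-\chi(g)w_n\to0$ for a unique number $\chi(g)$ of modulus one, and
$\chi$ is a homomorphism. Since $\sigma$ is norm continuous, $\chi$ is
continuous and the convergence is uniform on compact sets.
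\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lie}]
Suppose that \eqref{e:almost} holds, and write $\chi(\exp tZ_j)=e^{it\lambda_j}$.
By L\'evy's continuity theorem, the spectral measure of $v_n$ for $H_j$
converges weakly to the point mass at $\lambda_j$. So \eqref{e:Lie} fails for
$a>\max|\lambda_j|$. This proves that (1) implies (2).

Conversely, suppose that \eqref{e:Lie} fails for some $a$. Choose unit vectors
$v_n$ for which the sum $\ep_n$ on its right--hand side tends to zero. Then
$\|e^{itH_j}v_n-v_n\|\le a|t|+2\ep_n$, and by Lemma~\ref{l:Chow},
\[
\|\pi(g)v_n-v_n\|\le a\delta+2s\ep_n\qquad(g\in U_\delta).
\]
It follows that the functions $\varphi_n(g)=\langle\pi(g)v_n,v_n\rangle$ are
equicontinuous. A subsequence converges uniformly on compact sets to a
continuous positive definite function $\varphi$ with $\varphi(1)=1$. Write
$\varphi(g)=\langle\sigma(g)v,v\rangle$ with $v$ a cyclic unit vector. Then
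$\sigma$ is weakly contained in $\pi$.

For each $j$, the spectral measure of $v$ is the weak limit of those of the
$v_n$, so $v$ has $Z_j$--spectrum in $[-a,a]$. By Lemma~\ref{l:exact} some
character is weakly contained in $\sigma$, and hence in $\pi$.
\end{proof}

\section{Homogeneous spaces and generic polynomials}\label{s:appl}

\begin{cor}
Let $G$ be a connected noncompact simple Lie group with finite centre, let
$\Gamma\subset G$ be a lattice, and let $Z_1,\dots,Z_m$ be nilpotent elements
generating $\g$. Then for every $a>0$ the inequality \eqref{e:Lie} holds for all
$v\in L^2(G/\Gamma)$ of mean zero.
\end{cor}

\begin{proof}
The only unitary character of $G$ is the trivial one. By \cite{Bek} it is not
weakly contained in the representation on functions of mean zero.
\end{proof}

For example, on a hyperbolic surface of finite area, a function of mean zero on
the unit tangent bundle cannot be arbitrarily close to band--limited for both
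horocycle flows, however wide the fixed band.

We return to polynomials. The hypothesis of our last result holds on a dense
open set of polynomials of each degree.

\begin{cor}\label{c:generic}
Let $P$ and $R$ have degrees $p,r\ge2$, and suppose that their leading forms
have no critical point in $\R^d\setminus\{0\}$. Then $\{|P|\le a\}$ and
$\{|R|\le b\}$ form a strongly annihilating pair for all $a,b>0$.
\end{cor}

\begin{proof}
We have $\mu(P)+\mu(R)\le1/p+1/r$, so Theorem~\ref{t:strong} applies unless
$p=r=2$. In that case we complete the squares. After a translation, a modulation
and an increase of $a$ and $b$, we may assume that $P$ and $R$ are nondegenerate
quadratic forms.

We use the following facts from \cite[Chapters 1 and 4]{Fol}. The groups
$e^{itP(x)}$ and $e^{itR(D)}$ are the images, under the metaplectic
representation, of one--parameter subgroups which cover the symplectic maps
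$1+tN_1$ and $1+tN_2$ of $\R^{2d}$. Up to sign,
\[
N_1(x,\xi)=(0,\nabla P(x)),\qquad N_2(x,\xi)=(\nabla R(\xi),0).
\]
The suitably normalized Wigner transform is a unitary map from
$L^2(\R^d)\otimes\overline{L^2(\R^d)}$ to $L^2(\R^{2d})$, and it turns the
metaplectic action into the linear action on $\R^{2d}$.

Since $N_j^2=0$, Theorem~\ref{t:Lie} applies to the connected Lie group
generated by these two subgroups. It remains to exclude \eqref{e:almost}, which
we do by an argument of Furstenberg \cite{Fur}. If \eqref{e:almost} held, the
Wigner transforms $W_n$ of $v_n\otimes\bar v_n$ would be almost invariant unit
vectors in $L^2(\R^{2d})$. Push the measures $|W_n(z)|^2dz$ forward to the unit
sphere, and let $\tau$ be a weak limit point. This probability measure is
invariant under the maps induced by $1+tN_j$. Therefore
\[
\int|N_jz|\,d\tau(z)=\int\frac{|N_jz|}{|z+tN_jz|}\,d\tau(z).
\]
The integrand on the right is at most $\|N_j\|$ and tends to zero pointwise as
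$t\to\infty$. So $N_1z=N_2z=0$ for $\tau$--almost every unit vector $z$. This is
impossible, because $P$ and $R$ are nondegenerate.
\end{proof}

\end{document}
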